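\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
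\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Special values of nearly holomorphic Drinfeld modular forms]{On special values of nearly holomorphic Drinfeld modular forms of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field and $A$ the ring of its elements regular outside a place $\infty$. Gezmi\c{s} and Venkata showed that the value of an arithmetic nearly holomorphic Drinfeld modular form of rank two at a CM point is an algebraic multiple of a power of a period ratio. We define such forms in every rank and extend this theorem to them and to all their Maass--Shimura derivatives. We prove a reciprocity law for the algebraic factor and find the optimal bound for its denominator. In rank two we obtain the exact denominator for every CM order. Finally, we compute the transcendence degree of the values at every algebraic point of the domain of these forms, and deduce that the algebraicity theorem characterizes CM points.
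\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
By a theorem of Shimura, a nearly holomorphic elliptic modular form with cyclotomic Fourier coefficients takes, at a CM point, a value which is a power of a period times an element of an abelian extension of the CM field (see \cite{Shi00}). Katz \cite{Kat78} explained this geometrically: at a CM point, the Hodge decomposition is cut out by endomorphisms. Upper bounds for the denominators of such values can be found in \cite{LR15,DGG15}.

Let $K$ be a global function field with constant field $\FF_q$, let $\infty$ be a place of $K$, and let $A\subset K$ be the ring of elements regular outside $\infty$. Let $\CC$ be the completed algebraic closure of $K_\infty$. Inside $\CC$ we have the maximal abelian extension $K^{\ab}$ and the algebraic closure $\oK$ of $K$. Fix $\xi\in\CC^\times$ such that $\xi A$ is the lattice of a sign-normalized Drinfeld module of rank one.

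Nearly holomorphic Drinfeld modular forms of rank two were introduced by Chen and Gezmi\c{s} \cite{CG23} for $A=\FF_q[\theta]$, and by Gezmi\c{s} and Venkata \cite{GV25} for general $A$. By \cite[Thm.~1.5]{GV25}, an arithmetic form of weight $k$ takes at a CM point a value
\begin{equation}\label{E:GV}
c\,(w/\xi)^k,\qquad c\in\oK,
\end{equation}
where $w$ is a CM period, and there is a similar formula for Maass--Shimura derivatives. For holomorphic forms and $A=\FF_q[\theta]$, this is due to Chang \cite{Cha12} in rank two and to Chen and Gezmi\c{s} \cite{CG25} in arbitrary rank. Ayotte \cite{Ayo23} treated algebraically defined holomorphic forms at CM points where $\infty$ is inert. In \cite[Rem.~1.9]{GV25} it is asked how nearly holomorphic forms and their domain should be described in higher rank, and whether \eqref{E:GV} has a geometric proof.

We answer these two questions and prove \eqref{E:GV} for every rank, level and coefficient ring. We then study the field of definition, the conjugates and the denominator of $c$, and we prove a converse.

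\subsection{Nearly holomorphic Drinfeld modular forms of arbitrary rank}
Let $Y$ be a projective $A$-module of rank $n\geq2$ and fix $0\neq y_0\in Y$. Put
\[
V=Y\otimes_AK,\qquad \bV=V\otimes_K\CC,\qquad \bV^*=\Hom_K(V,\CC).
\]
Let $\Om$ be the set of $z\in\bV^*$ that are injective on $V\otimes_KK_\infty$. It is the cone over the Drinfeld period domain. For $z\in\Om$, let $\phi^z$ and $e_z$ be the Drinfeld module and the exponential function of the lattice $z(Y)$.

Let $\varphi=(\varphi_1,\dots,\varphi_{n-1})$ be a tuple of continuous $K_\infty$-automorphisms of $\CC$, and set
\[
\Om^\varphi:=\{z\in\Om \mid z,\varphi_1z,\dots,\varphi_{n-1}z\text{ is a basis of }\bV^*\}.
\]
For $z\in\Om^\varphi$, define $v_z\in\bV$ by $z(v_z)=1$ and $(\varphi_iz)(v_z)=0$ for all $i$. For example, suppose that $\varphi_i=\varphi_1^i$ and that $\varphi_1$ extends the Frobenius of the completed maximal unramified extension of $K_\infty$. By the Casorati determinant criterion, $\Om^\varphi$ then contains every point of $\Om$ with coordinates in that field.

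For non-constant $N\in A$, let $\Gamma(N)$ be the kernel of $\GL(Y)\to\GL(Y/NY)$. A \emph{nearly holomorphic Drinfeld modular form} (briefly, a \emph{form}) of weight $k\in\mathbb{Z}$, depth at most $r$ and level $N$ is a homogeneous polynomial $F(z,v)$ of degree $r$ in $v\in\bV$, with coefficients rigid analytic in $z\in\Om$, which is meromorphic at the cusps and satisfies
\begin{equation}\label{E:mod}
F(cz\gamma^{-1},c^{-1}\gamma v)=c^{-k}F(z,v),\qquad c\in\CC^\times,\ \gamma\in\Gamma(N).
\end{equation}
Its \emph{value} at $z\in\Om^\varphi$ is $F(z):=F(z,v_z)$, so that $F(cz)=c^{-k}F(z)$. Its \emph{Maass--Shimura derivatives} are defined by
\[
F\Big(z+\sum_{i=1}^{n-1}X_i\,\varphi_iz,\ v_z\Big)=\sum_{\mathbf r\in\mathbb{Z}_{\geq0}^{n-1}}(\delta^{\mathbf r}F)(z)\,X_1^{r_1}\cdots X_{n-1}^{r_{n-1}}.
\]

Throughout, $E$ denotes a field with $K^{\ab}\subset E\subset\CC$. We say that $F$ is \emph{defined over $E$} if its iterated expansion at a cusp has coefficients in $E$, and \emph{arithmetic} if it is defined over $\oK$. Definition~\ref{D:cusp} makes the conditions at the cusps precise. For $n=2$, the forms of \cite{GV25} are among the functions $\zeta\mapsto F(\xi\cdot(\zeta,1))$; see Remark~\ref{R:two}.

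\subsection{Special values at CM points}
For $z\in\Om$, let $L_z:=\{b\in\CC\mid b\,z(V)\subset z(V)\}$. This is a field whose degree over $K$ divides $n$, and $z$ is a \emph{CM point} if the degree equals $n$. In that case $L=L_z$ has only one place above $\infty$, and we may scale $z$ so that $z(V)=L$. A CM point lies in some $\Om^\varphi$ if and only if $L/K$ is separable, and then $v_z$ is independent of $\varphi$ (Lemma~\ref{L:domain}).

Let $B$ be the integral closure of $A$ in $L$ and $\widetilde L$ the normal closure of $L/K$. Let $\rho$ be a sign-normalized Drinfeld $B$-module of rank one with lattice $w_0B$.

\begin{theorem}\label{T:CM}
Let $z\in\Om^\varphi$ be a CM point with $z(V)=L$. There exist $w_1,\dots,w_{n-1}\in\CC^\times$ with the following properties.
\begin{itemize}
\item[(i)] The elements $w_0,\dots,w_{n-1}$ are algebraically independent over $\oK$, and $w_0\cdots w_{n-1}/\xi\in L^{\ab}\widetilde L$.
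\item[(ii)] For every form $F$ of weight $k$ defined over $E$ and every $\mathbf r$,
\[
F(z)\in w_0^k\cdot EL^{\ab},\qquad
(\delta^{\mathbf r}F)(z)\in w_0^k\prod_{i=1}^{n-1}\Big(\frac{w_0}{w_i}\Big)^{r_i}\cdot EL^{\ab}\widetilde L .
\]
\end{itemize}
In particular, if $F$ is arithmetic and $(k,\mathbf r)\neq0$, then $\xi^{-k}(\delta^{\mathbf r}F)(z)$ is zero or transcendental over $K$.
\end{theorem}

For $n=2$ and $E=\oK$ we recover \cite[Thm.~1.5]{GV25}. For $E=K^{\ab}$, the constant in \eqref{E:GV} lies in $L^{\ab}$. The Galois action on these constants is described in Theorem~\ref{T:rec}.

\subsection{Denominators}
Let $L/K$ be a separable extension of degree $n$ with only one place above $\infty$. Let $\fP$ be a maximal ideal of $B$ and $\fp=\fP\cap A$. Put $Q=|B/\fP|$ and $P=|A/\fp|$, and let $d_\fP$ be the exponent of $\fP$ in the different of $L/K$. Extend the normalized $\fP$-adic valuation of $L$ to a valuation $\ord$ of $\oK$, with valuation ring $R$.

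We say that $z$ has \emph{good reduction} if $\phi^z$ has coefficients in $R$ and leading coefficients in $R^\times$. The de Rham module of $\phi^z$ over $R$ is then a lattice $H_z(R)\subset\bV^*$ (see \S\ref{S:dR}). An arithmetic form $F$ of depth at most $r$ is \emph{integral} if $F(z,\cdot)\in\Sym^rH_z(R)$ for all $z$ with good reduction. Every CM point has good reduction after a scaling, which is unique up to $R^\times$. This scaling removes the period from $F(z)$.

\begin{theorem}\label{T:den}
Let $z$ be a CM point with field $L$ and good reduction. There is a rational number $\beta(z)\geq0$ such that, for every $r$, the minimum of $\ord F(z)$ over all integral forms of depth at most $r$ is $-r\beta(z)$. It has the following properties.
\begin{itemize}
\item[(i)] Whatever the endomorphism ring of $\phi^z$,
\[
\beta(z)\leq d_\fP+\frac{Q/P-1}{Q-1}.
\]
For every $Y$, $L$ and $\fP$, equality holds for some $z$.
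\item[(ii)] If the endomorphism ring is maximal at $\fp$, then $\beta(z)=d_\fP$.
\item[(iii)] If $n=2$ and $\fp$ has exponent $c\geq1$ in the conductor of the endomorphism ring, then
\[
\beta(z)=\begin{cases}
0&\text{if $\fp$ splits in $L$},\\
P^{1-c}/(P+1)&\text{if $\fp$ is inert in $L$},\\
\max\big\{P^{-c},\ d_\fP-2c+2\sum_{j=1}^cP^{-j}\big\}&\text{if $\fp$ ramifies in $L$}.
\end{cases}
\]
\end{itemize}
\end{theorem}

Proposition~\ref{P:beta} gives a formula for $\beta(z)$ in every rank. Note that integrality is defined here geometrically, as in Katz's theory. We do not prove a criterion for it in terms of expansions, and we do not bound the denominators of the $\delta^{\mathbf r}F$.

\subsection{Special values at algebraic points}
We call $z\in\Om$ \emph{algebraic} if $\phi^z$ is isomorphic to a Drinfeld module over $\oK$.

\begin{theorem}\label{T:tr}
Let $z\in\Om^\varphi$ be an algebraic point, normalized by $z(y_0)=\xi$, and put $m=n/[L_z:K]$. The values at $z$ of all arithmetic forms generate a purely transcendental extension of $\oK$ of transcendence degree $m$. Those of weight zero generate one of transcendence degree $m-1$.

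Consequently, a point of $\Om^\varphi$ is a CM point if and only if all arithmetic forms of weight zero take algebraic values there.
\end{theorem}

Inseparable CM points lie in no $\Om^\varphi$, already in rank two. Proposition~\ref{P:insep} shows that no algebraic substitute for $v_z$ makes \eqref{E:GV} true at such a point.

\subsection{Outline of the paper}
In \S2 we collect facts on moduli spaces, Hayes's theory and de Rham cohomology. In \S3 we study expansions at cusps and describe forms algebraically. Theorem~\ref{T:CM} and the reciprocity law are proved in \S4. There the values are treated by Katz's method. Higher derivatives are not iterates of the first ones in characteristic $p$, and we reach them through Frobenius, in the spirit of the description of stratified bundles in \cite{Gie75}. In \S5 we prove Theorem~\ref{T:den} by a computation on a Lubin--Tate module. In \S6 we deduce Theorem~\ref{T:tr} from \cite{ABP04,Pap08,CP12}, using a cocharacter modelled on those of Pink's Hodge theory (see \cite{HJ20}).

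\section{Preliminaries and background}
In \S2 and \S3 we also allow $n=1$. We write $\tau$ for the $q$-power map and $\partial(f)$ for the constant term of a twisted polynomial or power series $f$. We fix $\theta\in A$ such that $K/\FF_q(\theta)$ is finite and separable.

\subsection{Drinfeld moduli spaces}
We refer to \cite{Dri74} and \cite[\S\S7--8]{BBP24}. Let $M^n_N$ be the moduli scheme over $K$ of Drinfeld $A$-modules of rank $n$ with a level $N$-structure, and let $\omega$ be its Hodge bundle. The $\mathbb{G}_m$-torsor of $\omega$ is smooth and affine of dimension $n$. It classifies such modules together with a coordinate on the underlying line bundle.

For $y\in V$, put $\lambda_y(z):=e_z(z(y))$. The map $z\mapsto(\phi^z,(\lambda_y(z))_{y\in N^{-1}Y/Y})$ is a local isomorphism. It identifies $\Gamma(N)\backslash\Om$ with a geometric component of the torsor, and this component is defined over $K^{\ab}$. We denote it by $\Spec S$, and the corresponding component of $M^n_N$ by $M_Y$. The ring $S$ is graded by weight, and
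\begin{equation}\label{E:S}
S=K^{\ab}[\lambda_y^{\pm1}\mid y\in N^{-1}Y\setminus Y].
\end{equation}
Indeed, $\phi_N(Z)=NZ\prod(1-Z/\lambda_y)$, where $y$ runs over the non-zero classes in $N^{-1}Y/Y$. The coefficients of the exponential, hence those of every $\phi_a$, are polynomials over $K$ in those of $\phi_N$.

Let $\cT$ be the module of $K^{\ab}$-derivations of $S$. A subscript $E$ denotes extension of scalars to $E$. We call $z$ \emph{$E$-rational} if $\lambda_y(z)\in E$ for all $y\in V$. Such a $z$ gives an $E$-point of $\Spec S$ at every level.

\subsection{Drinfeld--Hayes modules}\label{S:Hayes}
Let $L$, $B$, $\rho$ and $w_0$ be as in the introduction, with $L/K$ not necessarily separable. We use the following results of Hayes \cite[\S\S14--16]{Hay92}. The coefficients of $\rho$ are integral over $B$ and generate an extension of $L$ unramified at all finite places. The leading coefficients are roots of unity. For $0\neq M\in B$, the coefficients and the $M$-torsion points of $\rho$ generate an abelian extension $L_M$ of $L$. Let $\fa\subset B$ be an ideal prime to $M$, and let $\rho_\fa:\rho\to\fa*\rho$ be the monic isogeny with kernel $\rho[\fa]$. Then the Artin symbol $\sigma_\fa$ satisfies
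\begin{equation}\label{E:Hayes}
\sigma_\fa\rho=\fa*\rho,\qquad \sigma_\fa(x)=\rho_\fa(x)\quad\text{for }x\in\rho[M].
\end{equation}

\begin{lemma}\label{L:Hayes}
If $z(V)=L$, then $w_0z$ is $L^{\ab}$-rational. If $n=1$, then $S=K^{\ab}[(z(y_0)/\xi)^{\pm1}]$.
\end{lemma}
\begin{proof}
After scaling $z$ by $K^\times$, we may assume that $\Lambda=z(Y)$ contains $B$. Let $e_\rho$ be the exponential of $\rho$. Then $e_{w_0z}=f\circ e_\rho$, where $f$ is the polynomial with $\partial(f)=1$ whose roots are the torsion points $e_\rho(w_0\Lambda)$. This proves the first claim. The second follows from \eqref{E:S} and the case $L=K$, since each $\lambda_y$ is linear in $z$ when $n=1$.
\end{proof}

\subsection{de Rham cohomology}\label{S:dR}
We refer to \cite{Gek89,Gek90}. Let $\phi$ be a Drinfeld module of rank $n$ over an $A$-algebra $R$. A \emph{biderivation} is an $\FF_q$-linear map $\eta:A\to R[\tau]\tau$ with $\eta_{ab}=a\eta_b+\eta_a\phi_b$. The de Rham module $H(\phi,R)$ consists of the biderivations modulo those of the form $a\mapsto am-m\phi_a$ with $m\in R[\tau]\tau$. It is projective of rank $n$, commutes with base change, and contains the class $\eta^{(1)}:a\mapsto a-\phi_a$. An endomorphism $f$ of $\phi$ acts on it by $\eta\mapsto\eta f$.

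The kernel $J$ of $A\otimes_{\FF_q}R\to R$ is an invertible ideal with $J/J^2=\Omega^1_A\otimes_AR$, and biderivations are the $A\otimes R$-linear maps $J\to R[\tau]\tau$. Hence, if $d\theta$ generates $\Omega^1_A\otimes_AR$, then $\eta\mapsto\eta_\theta$ induces an isomorphism
\begin{equation}\label{E:H}
H(\phi,R)\cong R[\tau]\tau\big/\langle m\phi_a-am\mid a\in A,\ m\in R[\tau]\tau\rangle .
\end{equation}
The right side is generated by the $\tau^i$ with $1\leq i\leq n\deg\theta$.

For $\phi=\phi^z$, a biderivation $\eta$ has a quasi-periodic function $F_\eta$. This is the unique entire $\FF_q$-linear function without linear term such that $F_\eta(aZ)-aF_\eta(Z)=\eta_a(e_z(Z))$. The map $\eta\mapsto F_\eta\circ z|_Y$ is the \emph{de Rham isomorphism} $H(\phi^z,\CC)\cong\bV^*$, and it is compatible with endomorphisms. If $\phi^z$ is a Drinfeld module over $R\subset\CC$, we write $H_z(R)$ for the image of $H(\phi^z,R)$. The class $\eta^{(1)}$ maps to $z$.

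The next lemma is a form of Gekeler's Kodaira--Spencer isomorphism \cite{Gek90}.

\begin{lemma}\label{L:KS}
Let $\phi$ be the universal module over $S$. The map $D\mapsto(a\mapsto-D\phi_a)$ is an isomorphism $\cT\cong H(\phi,S)$. On the tangent space $\bV^*$ at $z\in\Om$, it is inverse to the de Rham isomorphism. In particular, if $z$ is $E$-rational, then the tangent space of $\Spec S_E$ at $z$ is $H_z(E)$.
\end{lemma}
\begin{proof}
Denote by a dot the derivative of the coefficients in a direction $u\in\bV^*$. Differentiating $\phi_{ab}=\phi_a\phi_b$ shows that $\dot\phi$ is a biderivation. Differentiating $e_z(aZ)=\phi^z_a(e_z(Z))$ shows that its quasi-periodic function is $\dot e_z$. Differentiating $e_z(z(y))=0$ gives $\dot e_z(z(y))=-u(y)$ for $y\in Y$. This proves the second claim, which implies the others.
\end{proof}

Let $\fu_i\in\cT$ be the vector field corresponding to $\tau^i$ under Lemma~\ref{L:KS} and \eqref{E:H}. We view it as a function $\Om\to\bV^*$, and we now compute it. Put $W:=\Hom_{\FF_q[\theta]}(Y,\CC)\supset\bV^*$. For $m\in\CC[\tau]\tau$, define $G^z_m\in W$ by
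\begin{equation}\label{E:G}
G^z_m(y):=\sum_{j\geq0}\theta^j\,m\big(e_z(z(y)/\theta^{j+1})\big).
\end{equation}
Then $G^z_{m\phi_a}(y)=G^z_m(ay)$. Iterating the functional equation of $F_\eta$ gives $F_\eta\circ z=G^z_{\eta_\theta}$ on $Y$.

Let $(b_\mu)$ be an $\FF_q[\theta]$-basis of $A$, and let $(b_\mu^*)$ be the dual basis of $K$ for the trace form. The map $\pi(G)(y)=\sum_\mu b_\mu^*G(b_\mu y)$ is a projection of $W$ onto $\bV^*$ that kills each $G^z_{m\phi_a-am}$. Therefore
\begin{equation}\label{E:u}
\fu_i(z)(y)=\pi(G^z_{\tau^i})(y)=\sum_\mu\sum_{j\geq0}b_\mu^*\,\theta^j\,e_z\big(z(b_\mu y)/\theta^{j+1}\big)^{q^i}.
\end{equation}

\begin{lemma}\label{L:Frob}
Let $z_0\in\Om$. The function $\fu_i(z)-\fu_i(z_0)$ vanishes to order at least $q^i$ at $z_0$. For every $j\geq1$, the vectors $\fu_i(z_0)$ with $i\geq j$ span $\bV^*$.
\end{lemma}
\begin{proof}
The series \eqref{E:u} converges locally uniformly, and its terms are constant multiples of $q^i$-th powers. This gives the first claim. The second follows by induction on $j$ from the relation $(\theta-\theta^{q^j})\tau^j=\tau^j(\phi_\theta-\theta)$ in \eqref{E:H}.
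\end{proof}

\section{Nearly holomorphic Drinfeld modular forms}

\subsection{The domain}
The field $L_z$ acts on $V$ by $z(by)=b\,z(y)$. It therefore acts on $\bV^*$, by $u\mapsto u\circ b$.

\begin{lemma}\label{L:domain}
\begin{itemize}
\item[(i)] If $z\in\Om^\varphi$, then $L_z/K$ is separable, and $v_z$ annihilates every eigenspace of $L_z$ in $\bV^*$ except the one containing $z$.
\item[(ii)] A CM point $z$ with $L_z/K$ separable lies in some $\Om^\varphi$. Then $v_z$ is the unique vector such that $z(v_z)=1$ and $(u\circ b)(v_z)=b\,u(v_z)$ for all $u\in\bV^*$ and $b\in L_z$.
\item[(iii)] If $\Om^\varphi\neq\emptyset$, then a homogeneous polynomial $F(z,v)$ of degree $r$ with rigid analytic coefficients is determined by $r$ and the function $F(z,v_z)$ on $\Om^\varphi$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $(\varphi_iz)\circ b=\varphi_i(b)\,\varphi_iz$. Thus the free $L_z\otimes_K\CC$-module $\bV^*$ has a basis of eigenvectors, and $L_z\otimes_K\CC$ is reduced. The vector $v_z$ kills all members of this basis except $z$.

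(ii) Assume $z(V)=L$. As $L\otimes_KK_\infty$ is a field, each $K$-embedding of $L$ extends to a $K_\infty$-automorphism of $\overline{K_\infty}$. This is an isometry, so it extends to $\CC$. Let the $\varphi_i$ extend the $n-1$ embeddings other than the inclusion. Then $z\in\Om^\varphi$. The eigenspaces are lines, so the last claim follows from (i).

(iii) Suppose that $F(z,v_z)$ vanishes identically, and fix $z\in\Om^\varphi$. For a basis $(z_0,\dots,z_{n-1})$ of $\bV^*$, let $v$ be the first vector of the dual basis. The analytic function $(z_0,\dots,z_{n-1})\mapsto F(z_0,v)$ vanishes at $(z,\varphi_1z,\dots)+(h,\varphi_1h,\dots)$ for all small $h\in\bV^*$. The vectors $(h,\varphi_1h,\dots)$ form a $K_\infty$-vector space, which spans $(\bV^*)^n$ over $\CC$ by the linear independence of distinct automorphisms. So the function vanishes near $(z,\varphi_1z,\dots)$. Hence $F(z_0,\cdot)=0$ for all $z_0$ near $z$, and $F=0$ because $\Om$ is smooth and connected.
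\end{proof}

\subsection{Expansions at cusps}
We regard $v\in\bV$ as the differential of the linear function $z\mapsto z(v)$. Then $\Om\times\bV$ is the cotangent bundle of $\Om$. A vector field $\fu$ becomes the function $\fu(z)(v)$, and an element of $\Sym^r\cT_{\CC}$ becomes a homogeneous polynomial of degree $r$ in $v$.

Let $n\geq2$. A \emph{cusp of level $N$} is a decomposition $Y=Y'\oplus\mathfrak b y_*$, where $y_*\in V$ and $\mathfrak b\subset NA$ is a non-zero ideal. Every hyperplane $V'\subset V$ is spanned by such a $Y'$. Objects attached to $Y'$ carry a prime, and $z'=z|_{V'}$. Put
\[
x:=e_{z'}(z(y_*)),\qquad t:=1/x.
\]
Since $dx\in y_*+\bV'$, we can write uniquely $v=v'+T\,dx$ with $v'\in\bV'$ and $T\in\CC$. The maps that fix $V'$ and translate $y_*$ by an element of $Y'$ lie in $\Gamma(N)$, and they preserve $z'$, $x$, $v'$ and $T$. By \cite[\S\S4--5]{BBP24}, a rigid analytic function invariant under these maps has a Laurent expansion in $t$ near $t=0$. So a polynomial $F$ satisfying \eqref{E:mod} has an expansion
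\begin{equation}\label{E:exp}
F(z,v)=\sum_{j=0}^r\sum_{m\in\mathbb{Z}}F_{j,m}(z',v')\,T^jt^m,
\end{equation}
which determines $F$. Here $F_{j,m}$ is homogeneous of degree $r-j$ in $v'$, and it satisfies \eqref{E:mod} for $Y'$ with weight $k-j-m$.

\begin{definition}\label{D:cusp}
If $n=1$, then every $F$ satisfying \eqref{E:mod} is a form. It equals $c\,(z(y_0)/\xi)^{-k}z(v)^r$ for some $c\in\CC$, and it is \emph{defined over $E$} if $c\in E$.

If $n\geq2$, then $F$ is \emph{meromorphic at the cusps} if at each cusp $F_{j,m}=0$ for $m\ll0$. A form is \emph{defined over $E$} if, at some cusp, all $F_{j,m}$ are forms of rank $n-1$ defined over $E$.
\end{definition}

For holomorphic forms, a recursive definition of this kind is due to Basson \cite{Bas14}; see also \cite{CG25}.

\begin{remark}\label{R:two}
Let $V=K^2$ and $z=\xi\cdot(\zeta,1)$. Then $v_z=(1,-\varphi\zeta)/(\xi\zeta-\xi\varphi\zeta)$. A nearly holomorphic form $\sum_jf_j(\zeta)(\xi\zeta-\xi\varphi\zeta)^{-j}$ in the sense of \cite{GV25} is therefore the value at $z$ of
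\[
F(z,v)=\sum_j(z_2/\xi)^{j-k}f_j(z_1/z_2)\,v_1^j\,z(v)^{r-j}.
\]
At the standard cusp, $T\in K^\times v_1$ and $z(v)=z'(v')+T/t$. The uniformizer of \cite{GV25} is a power series over $\oK$ in $tz_2/\xi$. The other cusps are translates of the standard one. Hence $F$ is a form, and it is arithmetic if it is so in the sense of \cite{GV25}.

If $F$ has depth zero and $f(\zeta)=F(\xi\cdot(\zeta,1))$, then Taylor's formula gives
\[
(\delta^rF)(\zeta,1)=\xi^k(\varphi\zeta-\zeta)^r\sum_{i=0}^r\binom{k+r-1}{i}\frac{\mathrm D^{r-i}f(\zeta)}{(\zeta-\varphi\zeta)^i},
\]
where $\mathrm D^j$ is the $j$-th hyperderivative. The sum is $\xi^r\delta_k^r(f)$ in the notation of \cite[\S4]{GV25}, up to an algebraic factor coming from the choice of $\xi$.
\end{remark}

\subsection{Algebraic description}
Fix a basis $y_1,\dots,y_n$ of $V$ and put $\nu:=\xi^{-1}dz(y_1)\wedge\dots\wedge dz(y_n)$.

\begin{theorem}\label{T:alg}
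The forms of weight $k$, depth at most $r$ and level $N$ defined over $E$ are exactly the elements of weight $k$ in $\Sym^r\cT_E$. Moreover, $\nu$ is a basis of $\Omega^n_S$.
\end{theorem}

By Lemma~\ref{L:KS}, this space of forms is $H^0(M_{Y,E},\Sym^r\mathbb{H}_{\DR}\otimes\omega^{k-r})$, where $\mathbb{H}_{\DR}$ is the de Rham sheaf. Compare \cite[Thm.~1.7]{GV25}, which treats forms of rank two over $\CC$ without poles at the cusps.

\begin{proof}
We use induction on $n$. The case $n=1$ is Lemma~\ref{L:Hayes}. Let $n\geq2$.

\emph{Step 1. At each cusp, the expansions of the elements of $S$ lie in $S'((t))$.} Let $y=y'+by_*\in N^{-1}Y\setminus Y$, so that $b\in A$. Factoring $e_z$ through $e_{z'}$ gives
\[
\lambda_y=\big(\lambda_{y'}+\phi'_b(x)\big)\prod_{0\neq a\in\mathfrak b}\frac{\lambda_{y'}+\phi'_{b+a}(x)}{\phi'_a(x)}.
\]
Each polynomial in $x$ that occurs here has a unit of $S'$ as leading coefficient. The product converges $t$-adically, and also locally uniformly near $t=0$ (see \cite[\S7]{BBP24}). So $\lambda_y$ is a unit of $S'((t))$, and \eqref{E:S} gives the claim. Differentiating the expansion, we also obtain
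\begin{equation}\label{E:dl}
d\lambda_y\in\Omega^1_{S'}((t))\oplus S'((t))\,dx.
\end{equation}

\emph{Step 2. Every form $F$ lies in $\Sym^r\cT_{\CC}$.} First let $r=0$. The leading coefficient $\Delta\in S^\times$ of $\phi_N$ vanishes at every cusp. There are only finitely many $\Gamma(N)$-orbits of hyperplanes $V'$, so $\Delta^jF$ is holomorphic at all cusps for large $j$. By \cite[\S10]{BBP24}, such a modular form is an algebraic section of a power of $\omega$. Hence $F\in S_{\CC}$.

For general $r$, consider $F(z,\sum_yc_y\,d\lambda_y)$ as a polynomial in variables $c_y$, indexed by the non-zero classes in $N^{-1}Y/Y$. By \eqref{E:dl}, its coefficients are forms of depth zero, so they lie in $S_{\CC}$. The $d\lambda_y$ define a surjection from a free module onto the projective module $\Omega^1_S$. Composing with a section of this surjection proves the claim.

\emph{Step 3. Descent.} Let $\mathcal U\subset\Sym^r\cT$ be a $K^{\ab}$-subspace whose elements have, at a given cusp, all coefficients $F_{j,m}$ in $\Sym\cT'$. Suppose that $F\in\mathcal U_{\CC}$ has all its coefficients in $\Sym\cT'_E$. We claim that $F\in\mathcal U_E$. Write $F=F_0+\sum_{i\geq1}c_iF_i$, where $F_i\in\mathcal U_E$ and $1,c_1,c_2,\dots$ are linearly independent over $E$. For $i\geq1$, all coefficients of $F_i$ must vanish, so $F_i=0$.

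\emph{Step 4. The form $\nu$.} Elements of $\Gamma(N)$ have determinant one, so they preserve $\nu$. At each cusp, $\nu\in K^\times\cdot\nu'\wedge dx$, and by induction $\nu'$ is a basis of $\Omega^{n-1}_{S'}$. Let $\alpha$ be an exterior product of $n$ of the $d\lambda_y$. By \eqref{E:dl}, $\alpha/\nu$ is a form of depth zero with expansions in $S'((t))$. By Steps 1--3, it lies in $S$. Thus $\alpha\mapsto\alpha/\nu$ is a linear map $\Omega^n_S\to S$. It is non-zero on every fiber, hence an isomorphism.

\emph{Step 5. Conclusion.} By Step 4, the module $\cT$ is generated by the vector fields $v\mapsto(\alpha\wedge v)/\nu$, where $\alpha$ is an exterior product of $n-1$ of the $d\lambda_y$. At a cusp, write $\alpha=\alpha_1+\alpha_2\wedge dx$ with $\alpha_1\in\Omega^{n-1}_{S'}((t))$ and $\alpha_2\in\Omega^{n-2}_{S'}((t))$. Up to a factor in $K^\times$, the vector field is
\[
(\alpha_1/\nu')\,T-(\alpha_2\wedge v')/\nu'.
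\]
It follows that every element of $\Sym^r\cT_E$ is meromorphic at the cusps, with coefficients in $\Sym\cT'_E$. By induction, those of weight $k$ are forms defined over $E$. The converse follows from Step 2, the induction hypothesis, and Step 3 with $\mathcal U=\Sym^r\cT$.
\end{proof}

Evaluating $\nu$ on tangent vectors gives the Legendre relation in the following form. If $z$ is $E$-rational and $u_1,\dots,u_n$ is a basis of $H_z(E)$, then
\begin{equation}\label{E:Leg}
\det(u_i(y_j))\in\xi E^\times.
\end{equation}

The functions $\cE_i(z,v):=\fu_i(z)(v)$ are forms of weight $1-q^i$ and depth at most one, defined over $K^{\ab}$. Their values are
\[
\cE_i(z)=\frac{\det(\fu_i(z),\varphi_1z,\dots,\varphi_{n-1}z)}{\det(z,\varphi_1z,\dots,\varphi_{n-1}z)}.
\]
By Theorem~\ref{T:alg} and \eqref{E:H}, every form defined over $E$ is a polynomial over $S_E$ in $\cE_1,\dots,\cE_{n\deg\theta}$. So, with poles at the cusps allowed, these forms play the role of the form $E_2$ of \cite{GV25}.

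\section{Special values at CM points}

\subsection{Taylor expansions}
We first show that the linear coordinates of $\Om$ are formally algebraic.

\begin{proposition}\label{P:flat}
Let $z_0$ be $E$-rational and let $u_1,\dots,u_n$ be a basis of $H_{z_0}(E)$. For every form $F$ defined over $E$,
\[
F\Big(z_0+\sum_iX_iu_i,\ v\Big)\in E[[X_1,\dots,X_n]][u_1(v),\dots,u_n(v)].
\]
\end{proposition}
\begin{proof}
Use $z=z_0+\sum X_iu_i$ to define coordinates near $z_0$. Let $\mathcal O$ be the local ring of $\Spec S_E$ at $z_0$. Its completion $\widehat{\mathcal O}$ is a subring of $\CC[[X]]$. It consists of the series that have coefficients in $E$ when expanded in a regular system of parameters of $\mathcal O$.

Fix $j\geq1$. By Lemma~\ref{L:Frob}, there are $i_1,\dots,i_n\geq j$ such that the $\fu_{i_l}(z_0)$ form a basis of $H_{z_0}(E)$. The Euler field $z\mapsto z$ corresponds to $\eta^{(1)}$, so it belongs to $\cT$. Hence there are $a_l\in\mathcal O$ with
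\[
z=\sum_la_l(z)\,\fu_{i_l}(z)\equiv\sum_la_l(z)\,\fu_{i_l}(z_0)\pmod{(X)^{q^j}}.
\]
So each $X_i$ is congruent modulo $(X)^{q^j}$ to an element of $\mathcal O$. Since $j$ is arbitrary, $X_i\in\widehat{\mathcal O}$. Therefore $\widehat{\mathcal O}=E[[X]]$, and every element of $\cT_E$ is an $E[[X]]$-linear combination of the $\partial/\partial X_i$. As a function of $v$, the field $\partial/\partial X_i$ is $u_i(v)$. We conclude by Theorem~\ref{T:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CM}]
By Lemma~\ref{L:Hayes}, the point $z_0=w_0z$ is $L^{\ab}$-rational. The endomorphisms of $\phi^{z_0}$ are the series $e_{z_0}\circ b\circ e_{z_0}^{-1}$ with $b$ in an order of $L$, so they are defined over $L^{\ab}$. Hence $H:=H_{z_0}(L^{\ab})$ is stable under $L$. The conditions of Lemma~\ref{L:domain}(ii) are linear equations over $L^{\ab}$ for the values of $v_{z_0}$ on a basis of $H$, and they have a unique solution. Thus $u(v_{z_0})\in L^{\ab}$ for all $u\in H$. By Theorem~\ref{T:alg}, we get $w_0^{-k}F(z)=F(z_0)\in EL^{\ab}$.

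The eigenvalues of $L$ lie in $\widetilde L$. So we can choose $w_i\neq0$ such that $u_i:=w_i\,\varphi_iz$ lies in $H_{z_0}(L^{\ab}\widetilde L)$. Then $z_0,u_1,\dots,u_{n-1}$ is a basis of this space, and
\[
F\Big(z+\sum_iX_i\varphi_iz,\ v_z\Big)=w_0^k\,F\Big(z_0+\sum_i\frac{w_0X_i}{w_i}\,u_i,\ v_{z_0}\Big).
\]
Since $z_0(v_{z_0})=1$ and $u_i(v_{z_0})=0$, Proposition~\ref{P:flat} over $EL^{\ab}\widetilde L$ completes the proof of (ii).

The period matrix of this basis is $\operatorname{diag}(w_0,\dots,w_{n-1})$ times a matrix in $\GL_n(\widetilde L)$. So \eqref{E:Leg} gives the relation in (i). By \cite[Thm.~1.2.2]{CP12}, for a Drinfeld module of rank $n$ over $\oK$ with endomorphism field of degree $s$, the entries of a period matrix generate a field of transcendence degree $n^2/s$. Here $s=n$, so the $w_i$ are algebraically independent. Finally, for arithmetic $F$, the value $\xi^{-k}(\delta^{\mathbf r}F)(z)$ lies in $\oK\cdot w_0^{r_1+\dots+r_{n-1}}\prod_{i\geq1}w_i^{-k-r_i}$. This monomial is non-trivial when $(k,\mathbf r)\neq0$.
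\end{proof}

\subsection{The reciprocity law}
The Galois group permutes the components of $M^n_N$, so we consider a section $\mathcal F$ of $\Sym^r\mathbb{H}_{\DR}\otimes\omega^{k-r}$ over the whole $K$-scheme $M^n_N$. By Theorem~\ref{T:alg}, every form defined over $E$ is an $E$-linear combination of restrictions of such sections.

We view $\mathcal F$ as a function of triples consisting of a Drinfeld module, a level $N$-structure, and a linear form $s$ on the de Rham module with $s(\eta^{(1)})=1$. If the module has CM by a separable field $L$, then by Lemma~\ref{L:domain}(ii) there is a unique $s$ such that
\begin{equation}\label{E:s}
s(\eta^{(1)})=1,\qquad s(\eta f)=\partial(f)s(\eta)\quad\text{for all endomorphisms }f,
\end{equation}
namely evaluation at $v_z$. Let $\Lambda\subset L$ be an $A$-lattice of rank $n$ and let $\alpha:(A/N)^n\cong N^{-1}\Lambda/\Lambda$. We write $\mathcal F(\Lambda,\alpha)$ for the value of $\mathcal F$ at the resulting triple. After scaling by $K^\times$, we may assume $\Lambda\supset B$.

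\begin{theorem}\label{T:rec}
Let $0\neq M\in A$ satisfy $MN^{-1}\Lambda\subset B\subset\Lambda$. Then $w_0^{-k}\mathcal F(\Lambda,\alpha)\in L_M$. For every ideal $\fa\subset B$ prime to $M$,
\[
\sigma_\fa\Big(\frac{\mathcal F(\Lambda,\alpha)}{w_0^k}\Big)=\frac{\mathcal F(\Lambda+\fa^{-1},\alpha)}{(\partial(\rho_\fa)\,w_0)^k}.
\]
\end{theorem}
\begin{proof}
The index of $\Lambda$ in $\Lambda+\fa^{-1}$ is prime to $N$, so $\alpha$ induces a level structure on the larger lattice. By homogeneity, $w_0^{-k}\mathcal F(\Lambda,\alpha)$ is the value at the triple attached to $(w_0\Lambda,w_0\alpha)$. Its Drinfeld module is the image of $\rho$ under the isogeny $f$ with $\partial(f)=1$ and kernel $e_\rho(w_0\Lambda)$. Its level structure is $f(e_\rho(w_0\alpha))$. Only $M$-torsion points of $\rho$ occur here. So the module, its endomorphisms and its level structure are defined over $L_M$, and so is $s$ by uniqueness.

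Put $w'=\partial(\rho_\fa)w_0$ and let $e'$ be the exponential of the lattice $w'\fa^{-1}$. Comparing zeros and derivatives gives $\rho_\fa(e_\rho(w_0Z))=e'(w'Z)$. In particular, $e'$ is the exponential of $\fa*\rho$. By \eqref{E:Hayes}, $\sigma_\fa$ carries $\rho$, the kernel $e_\rho(w_0\Lambda)$ and the points $e_\rho(w_0\alpha)$ to $\fa*\rho$, $e'(w'\Lambda)$ and $e'(w'\alpha)$. It also preserves the conditions \eqref{E:s}. So it carries our triple to the one attached to $(w'(\Lambda+\fa^{-1}),w'\alpha)$. Since $\mathcal F$ is defined over $K$, the formula follows.
\end{proof}

\section{Denominators of special values}
We use the notation of Theorem~\ref{T:den} and take $\theta$ to be a uniformizer at $\fp$. Then \eqref{E:H} holds over $R$. So, for $z$ with good reduction, the $\fu_i(z)$ generate $H_z(R)$, and the forms $\cE_i$ are integral. For a CM point $z$ with good reduction, put
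\[
\beta(z):=-\min\{\ord u(v_z)\mid u\in H_z(R)\}.
\]
This is non-negative because $z(v_z)=1$. An integral form of depth at most $r$ satisfies $\ord F(z)\geq-r\beta(z)$, with equality for some $\cE_i^r$. It remains to compute $\beta(z)$.

\subsection{A linear form on the Lubin--Tate module}
Let $\hR$ be the completion of $R$ and $\mathfrak m$ its maximal ideal. It contains the completed local rings $\widehat A=\FF_P[[\theta]]\subset\widehat B=\FF_Q[[\varpi]]$. The derivative $\theta'=d\theta/d\varpi$ has valuation $d_\fP$. Write $\tau_P$ and $\tau_Q$ for the $P$-power and $Q$-power maps, which are powers of $\tau$.

Let $b\mapsto[b]$ be the Lubin--Tate $\widehat B$-module with $[\varpi]=\varpi+\tau_Q$, on which $\FF_Q$ acts by scalars. For $j\geq1$, it has $Q^j-Q^{j-1}$ points of exact order $\varpi^j$, each of valuation $1/(Q^j-Q^{j-1})$. Define
\[
\ell(\tau_Q^j):=\prod_{i=1}^{j-1}(\varpi-\varpi^{Q^i})\quad(j\geq1),\qquad
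\ell(\tau^i):=0\quad\text{if $\tau^i$ is not a power of $\tau_Q$}.
\]
Since $\ord\ell(\tau_Q^j)=j-1$, termwise summation gives a linear form $\ell:\hR[[\tau]]\tau\to\hR$. We claim that
\begin{equation}\label{E:ell}
\ell(m[b]-bm)=\partial(m)\,\frac{db}{d\varpi}\qquad\text{for }m\in\hR[[\tau]],\ b\in\widehat B.
\end{equation}
Suppose first that $\partial(m)=0$. The identity $\ell(m[b])=b\,\ell(m)$ is immediate for $b\in\FF_Q$ and for $b=\varpi$, and it follows for all $b$ by $\varpi$-adic approximation. Consequently $b\mapsto\ell([b]-b)$ is a derivation of $\widehat B$. It sends $\varpi$ to $1$, which proves \eqref{E:ell} for $m=1$, and hence in general.

Choose a lattice $\Lambda$ homothetic to $z(Y)$ with $B\subset\Lambda\subset L$. The formal completion of $\rho$ is a formal $\widehat B$-module of height one. Such modules are all isomorphic over the completed maximal unramified extension of $\widehat B$ \cite[\S\S1,4]{Dri74}. So there is $h\in\hR[[\tau]]^\times$ with $\rho_bh=h[b]$ for all $b\in B$. Put
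\[
C:=h^{-1}\big(e_\rho(w_0\Lambda)\cap\mathfrak m\big),\qquad g(Z):=\prod_{x\in C}(Z-x).
\]
Then $C$ is a finite $\widehat A$-submodule of the Lubin--Tate module. It corresponds to the elements of $\Lambda/B$ that are killed in $L/B$ by a power of $\fP$. As $C$ is an $\FF_P$-vector space, $g\in\hR[\tau_P]$.

\begin{proposition}\label{P:beta}
We have $\beta(z)=d_\fP+\ord\partial(g)-\min_{i\geq1}\ord\ell(\tau_P^ig)$.
\end{proposition}
\begin{proof}
Let $f\in R[\tau]$ be the monic polynomial with roots $e_\rho(w_0\Lambda)$. For $b$ in the order of $\Lambda$, define $\phi_b$ by $\phi_bf=f\rho_b$. Right division by $f$ shows that $\phi$ has coefficients in $R$ and unit leading coefficients. Its lattice is homothetic to $\Lambda$, so we may assume $\phi^z=\phi$. By \eqref{E:ell}, the formula
\[
s(\eta)=-\frac{\ell(\eta_\theta fh)}{\partial(fh)\,\theta'}
\]
defines a linear form on $H(\phi,R)$ that satisfies \eqref{E:s}. It is therefore evaluation at $v_z$.

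The zeros of $fh$ in $\mathfrak m$ are simple and form the set $C$. Weierstrass division gives $fh=h_1g$ with $h_1\in\hR[[\tau]]^\times$. By \eqref{E:H}, the values $\ell(\eta_\theta fh)$ generate the ideal $\ell(\hR[[\tau]]\tau fh)=\ell(\hR[[\tau]]\tau g)$. Finally, $\ell(\tau^ig)=0$ unless $\tau^i$ is a power of $\tau_P$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:den}}
(i) Put $\epsilon=(Q/P-1)/(Q-1)$ and write $g=\sum_lc_l\tau_P^l$. For $i\geq1$, the element $\ell(\tau_P^ig)$ is a sum of terms $c_l^{P^i}\ell(\tau_Q^j)$ with $P^{l+i}=Q^j$. Up to sign, $c_l/c_0$ is the elementary symmetric function of degree $P^l-1\leq Q^j/P-1$ in the inverses of the non-zero points of $C$. The valuations of at most $Q^j/P-1$ distinct non-zero torsion points add up to at most
\[
(j-1)+\frac{Q^j/P-Q^{j-1}}{Q^j-Q^{j-1}}=j-1+\epsilon.
\]
Hence each term has valuation at least $\ord c_l+j-1\geq\ord c_0-\epsilon$. Proposition~\ref{P:beta} gives $\beta(z)\leq d_\fP+\epsilon$.

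For equality, choose $B\subset\Lambda\subset\fP^{-1}$ such that $\Lambda/B$ is an $A/\fp$-hyperplane in $\fP^{-1}/B$. Then $g$ has degree $Q/P$, so $\ell(\tau_Pg)=1$, and $\ord\partial(g)=\epsilon$. Thus $\beta=d_\fP+\epsilon$. Enlarging $\Lambda$ at primes other than $\fp$ does not change $C$, and in this way we can give $\Lambda$ the Steinitz class of $Y$. Then $\Lambda=z(Y)$ for some $z\in\Om$.

(ii) In this case $\Lambda$ is a principal $B$-module locally at $\fp$. We may therefore choose $\Lambda\supset B$ with index prime to $\fp$. Then $g=1$, and $\beta(z)=d_\fP$.

(iii) The split case follows from (i). Suppose that $\fp$ does not split. Scale $\Lambda$ so that $\widehat B$ is the largest $\widehat B$-submodule of its completion $\widehat\Lambda$. Then $C\cong\widehat\Lambda/\widehat B$ does not contain the full $\varpi$-torsion, so it is a cyclic $\widehat A$-module. We have $\fp^j\widehat B\widehat\Lambda\subset\widehat\Lambda$ if and only if $\fp^j\widehat\Lambda\subset\widehat B$. Hence $C\cong A/\fp^c$. A point of $C$ of exact order $\fp^j$ has exact order $\varpi^j$ in the inert case. It has exact order $\varpi^{2j}$ in the ramified case, because there $C$ has no non-zero $\varpi$-torsion.

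For $0\leq j\leq c$, let $g_j$ be the monic polynomial with roots $C[\fp^j]$. Then $g_j=(\tau_P-a_j)g_{j-1}$ for $j\geq1$. Here $\alpha_j:=\ord a_j$ is the sum of the valuations of the $P^j-P^{j-1}$ points of exact order $\fp^j$, so
\[
\alpha_j=\frac{P^{1-j}}{P+1}\quad\text{(inert case)},\qquad \alpha_j=P^{-j}\quad\text{(ramified case)}.
\]
On $I=\hR[[\tau_P]]\tau_P$, define $s_j(m):=\ell(mg_j)/(\partial(g_j)\theta')$, and let $-\beta_j$ be the least valuation of its values. Then $\beta_0=d_\fP$ and $\beta_c=\beta(z)$. Define $\psi_j\in\hR[[\tau_P]]$ by $\psi_jg_j=g_j[\theta]$. By \eqref{E:ell},
\[
s_j(m\psi_j-\theta m)=\partial(m)\qquad\text{for }m\in\hR[[\tau_P]].
\]
Modulo $\mathfrak m$, the series $\psi_j$ starts with a non-zero multiple of $\tau_P^2$, as $[\theta]$ does. Let $m_*\in I$ have a unit as coefficient of $\tau_P$. Then $m_*$ and the series $m\psi_j-\theta m$ generate $I$ modulo $\mathfrak mI$. Nakayama's lemma, applied to the principal fractional ideal $s_j(I)$, gives
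\begin{equation}\label{E:nak}
\beta_j=\max\{0,-\ord s_j(m_*)\}.
\end{equation}

The series $g_{j-1}[\theta]$ kills $C[\fp^j]$. So $\psi_{j-1}=(m_j-b_j)(\tau_P-a_j)$, where $a_jb_j=\theta$ and $m_j\in I$ has a unit as coefficient of $\tau_P$. Therefore
\[
s_j(m_j)=-\frac{s_{j-1}(\psi_{j-1}-\theta+b_j\tau_P)}{a_j}=-\frac{1+b_j\,s_{j-1}(\tau_P)}{a_j}.
\]
Apply \eqref{E:nak} to $m_j$ and to $\tau_P$. Provided that $\beta_{j-1}\neq\ord b_j=\ord\theta-\alpha_j$, we get
\[
\beta_j=\max\{\alpha_j,\ \beta_{j-1}-\ord\theta+2\alpha_j\}.
\]
In the inert case, $\beta_0=0$ and $\ord\theta=1$. By induction, $\beta_{j-1}<1-\alpha_j$ and $\beta_j=\alpha_j$. In the ramified case, $\ord\theta=2$. By induction $\beta_{j-1}\in P^{1-j}\mathbb{Z}$, so $\beta_{j-1}\neq2-P^{-j}$ and the recursion applies. Since $P^{1-j}+P^{-j}<2$, it yields the stated formula. \qed

\begin{remark}
Let $A=\FF_q[\theta]$ and $Y=A^2$, so that \eqref{E:H} holds at every $\fp$ for this $\theta$. Lemma~\ref{L:KS} and the formulas of \cite{Gek88} for the derivatives of the coefficients of $\phi_\theta$ give $E_2=\pm h\cE_1$. Here $h$ is Gekeler's form, and $-h^{q-1}$ is the leading coefficient of $\phi_\theta$. Since $z,\fu_1(z)$ is a basis of $H_z(R)$, we get $\beta(z)=\max\{0,-\ord E_2(z)\}$. So Theorem~\ref{T:den} gives the exact denominator of $E_2$ at every separable CM point.
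\end{remark}

\section{Special values at algebraic points}

\subsection{The motivic Galois group}
Let $z_0,\dots,z_l\in\Om$ be $\oK$-rational points, with no assumption on isogenies among the $\phi^{z_i}$. Choose an $\FF_q[\theta]$-basis of $Y$. It has $d=n\deg\theta$ elements and identifies $W$ with $\CC^d$. With the notation \eqref{E:G}, put
\[
D_i:=\{G^{z_i}_m\mid m\in\oK[\tau]\tau\}\subset W.
\]
This space is spanned over $\oK$ by the $G^{z_i}_{\tau^j}$ with $1\leq j\leq d$. It contains $H_{z_i}(\oK)$ and is stable under $L_{z_i}$.

\begin{proposition}\label{P:group}
There is a connected algebraic subgroup $\mathcal G\subset\GL(W)^{l+1}$ with the following properties.
\begin{itemize}
\item[(i)] Let $(g_0,\dots,g_l)\in\mathcal G$. A polynomial relation over $\oK$ among the coordinates of vectors in $D_0,\dots,D_l$ remains true when each vector taken from $D_i$ is replaced by its image under $g_i$.
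\item[(ii)] The $i$-th projection of $\mathcal G$ is the centralizer of $L_{z_i}$ in $\GL(W)$.
\item[(iii)] If all $L_{z_i}/K$ are separable, then $\mathcal G$ has a Borel subgroup whose elements satisfy $g_iz_i\in\CC z_i$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
In this proof, $t$ is an indeterminate, and $f^{(j)}$ is obtained from a series $f$ by raising its coefficients to the power $q^j$. We recall a construction from \cite[\S3.4]{CP12}. For $y$ in our basis of $Y$, the series $f_y=\sum_{j\geq0}e_{z_i}(z_i(y)/\theta^{j+1})t^j$ is meromorphic on $\CC$, and it has a simple pole at $\theta$ with residue $-z_i(y)$. The matrix $\Upsilon_i=(f_y^{(j-1)})_{y,\,1\leq j\leq d}$ is invertible over the Tate algebra. It satisfies $\Upsilon_i^{(1)}=\Upsilon_i\Theta_i$, where $\Theta_i$ has entries in $\oK[t]$ and $\det\Theta_i\in\oK^\times(t-\theta)$.

Let $\Upsilon$ and $\Theta$ be the block diagonal sums, and put $\Psi=(\Upsilon^{(1)})^{-1}$. Then $\Psi^{(-1)}=\Theta\Psi$, and $\Psi$ is entire by \cite[Prop.~3.1.3]{ABP04}. The columns of the $i$-th block of $\Psi(\theta)^{-1}$ are the $G^{z_i}_{\tau^j}$.

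Let $Z$ be the Zariski closure of $\Psi$ in $\GL_d^{l+1}$ over $\oK(t)$. As $\Psi$ is entire, $\oK(t)$ is algebraically closed in $\oK(t)(\Psi)$. By \cite[Thms.~4.2.11, 4.3.1]{Pap08}, $Z$ is a torsor under right multiplication by a smooth, geometrically connected group $\Gamma_\Psi\subset\GL_d^{l+1}$ defined over $\FF_q(t)$. Let $\mathcal G$ be the base change of $\Gamma_\Psi$ to $\CC$ along $t\mapsto\theta$. Put $\mathcal O=\CC[[t-\theta]]$. By Hensel's lemma, $\mathcal O$ contains a separable closure of $\FF_q(t)$, and $\Gamma_\Psi(\mathcal O)\to\mathcal G(\CC)$ is surjective.

(i) The criterion \cite[Thm.~3.1.1]{ABP04} concerns entire vectors $\psi$ with $\psi^{(-1)}=\Phi\psi$, where $\Phi$ has entries in $\oK[t]$ and determinant in $\oK^\times(t-\theta)^s$. It states that every $\oK$-linear relation among the entries of $\psi(\theta)$ is the value at $\theta$ of a $\oK[t]$-linear relation among those of $\psi$. Apply it to a direct sum of tensor powers of the vector of all entries of $\Psi$. It shows that every polynomial relation over $\oK$ for $\Psi(\theta)$ lifts to one over $\oK[t]$ for $\Psi$. The lift vanishes on $Z$, hence at $\Psi g$ for all $g\in\Gamma_\Psi(\mathcal O)$. So the original relation holds for $\Psi(\theta)g$ with any $g\in\mathcal G$. Passing to inverse matrices gives (i).

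(ii) For $b\in L_{z_i}$ and $u\in D_i$, the identity $u\circ b=u'$ with $u'\in D_i$ is a system of linear relations over $\oK$. By (i), the $i$-th projection centralizes $L_{z_i}$. This projection is the Galois group of the $i$-th block. By \cite[Thm.~1.1.7]{Pap08} and \cite[Thm.~1.2.2]{CP12}, its dimension is $d^2/[L_{z_i}:\FF_q(\theta)]$. The centralizer is connected and has the same dimension, so the two groups agree.

(iii) The centralizers in (ii) are now products of general linear groups. The unipotent radical of $\mathcal G$ therefore has trivial projections, and $\Gamma_\Psi$ is reductive.

The smooth variety $Z$ has a point $\Xi$ over a finite separable extension of $\oK(t)$. For all but finitely many $a\in\oK$, this extension embeds in $\oK((t-a))$ in such a way that $\Xi$ is invertible over $\oK[[t-a]]$. Choose such an $a$ of the form $\theta^{q^j}$ with $j\geq1$. Expanding $\Psi$ at $a$, we get $\Xi^{-1}\Psi\in\Gamma_\Psi(\CC((t-a)))$. Since $\Gamma_\Psi$ is defined over $\FF_q(t)$, twisting gives
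\[
b:=(\Xi^{(-j)})^{-1}\Psi^{(-j)}\in\Gamma_\Psi\big(\CC((t-\theta))\big).
\]
We have $\Psi^{(-j)}=\Theta^{(1-j)}\cdots\Theta^{(-1)}\Psi^{(-1)}$, and each $\Theta^{(-i)}$ with $i\geq1$ is invertible over $\mathcal O$. Hence $b$ has entries in $\mathcal O$, and $\ker b(\theta)=\ker\Psi^{(-1)}(\theta)$. Each block of $\Psi^{(-1)}(\theta)=\Theta(\theta)\Psi(\theta)$ has corank one. Taking residues at $\theta$ in $\Psi^{(-1)}\Upsilon=1$, we find
\[
\ker b(\theta)=\CC z_0\oplus\dots\oplus\CC z_l\subset W^{l+1}.
\]

The group $\Gamma_\Psi$ is split reductive over $\mathcal O$. By the Cartan decomposition, $b=k_1\,\mu(t-\theta)\,k_2$ with $k_1,k_2\in\Gamma_\Psi(\mathcal O)$ and a cocharacter $\mu$. The weights of $\mu$ on $W^{l+1}$ are non-negative, because $b$ is integral. So $k_2(\theta)\ker b(\theta)$ is the sum of the weight spaces of positive weight. This sum is stable under the parabolic subgroup defined by $\mu$. Hence a Borel subgroup of $\mathcal G$ stabilizes $\ker b(\theta)$. Being block diagonal, it stabilizes each line $\CC z_i$.
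\end{proof}

\subsection{Proof of Theorem~\ref{T:tr}}
Choose $c\in\CC^\times$ such that $z_0=cz$ is $\oK$-rational, and put $L=L_z$ and $v=v_{z_0}$. By Lemma~\ref{L:domain}(i), $L/K$ is separable. Let $W_0\subset\bV^*$ be the eigenspace of $L$ that contains $z_0$. It has dimension $m$. Since $H_{z_0}(\oK)$ is stable under $L$, the space $W_0$ has a basis $z_0,u_2,\dots,u_m$ in $H_{z_0}(\oK)$.

Put $x_j=u_j(v)$. The vector $v$ kills the other eigenspaces, and $z_0(v)=1$. By Theorem~\ref{T:alg}, the values at $z_0$ of the arithmetic forms therefore generate the field $\oK(x_2,\dots,x_m)$. The forms $\lambda_y$ with $y\notin Y$ have weight $-1$ and take non-zero algebraic values at $z_0$. Hence the values at $z$ of the forms of weight zero generate $\oK(x_2,\dots,x_m)$, and those of all weights generate $\oK(c,x_2,\dots,x_m)$. We must show that $c,x_2,\dots,x_m$ are algebraically independent.

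The points $z_i=\varphi_iz_0$ are $\oK$-rational, with separable fields $\varphi_i(L)$. Apply Proposition~\ref{P:group} to $z_0,\dots,z_{n-1}$. By \eqref{E:Leg}, there is a basis $u'_1,\dots,u'_n$ of $H_{z_0}(\oK)$ such that
\begin{equation}\label{E:c}
c=\frac{z_0(y_0)}{\xi}=\frac{z_0(y_0)}{\det(u'_i(y_j))}.
\end{equation}
Every scalar $a\in\CC^\times$ occurs as a component $g_0$, and it multiplies the last expression by $a^{1-n}$. Since $n\geq2$, Proposition~\ref{P:group}(i) shows that $c\notin\oK$.

Let $U$ be the unipotent radical of the Borel subgroup in Proposition~\ref{P:group}(iii). Its elements fix every $z_i$, and their components $g_0$ act on $\bV^*$ with determinant one. So they leave the last expression in \eqref{E:c} unchanged. They also leave unchanged the coordinates of $v$, which are rational functions over $K$ in the coordinates of the $z_i$.

The group $\mathcal G$ maps onto $\GL(W_0)$. So the image of $U$ is a maximal unipotent subgroup of $\GL(W_0)$ that fixes $z_0$. It therefore contains all the maps
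\[
z_0\mapsto z_0,\qquad u_j\mapsto u_j+a_jz_0\qquad(a_2,\dots,a_m\in\CC).
\]
By Proposition~\ref{P:group}(i), a polynomial over $\oK$ that vanishes at $(c,x_2,\dots,x_m)$ also vanishes at $(c,x_2+a_2,\dots,x_m+a_m)$ for all $a_j$. Since $c$ is transcendental, the polynomial is zero.

For the last assertion, let $z\in\Om^\varphi$ be arbitrary. If $z$ is a CM point, then it is algebraic and $m=1$. Conversely, suppose that all arithmetic forms of weight zero take algebraic values at $z$. Then $\lambda_y(z)/\lambda_{y'}(z)\in\oK$ for all $y,y'\in V\setminus Y$, so $z$ is algebraic. The first part gives $m=1$. \qed

\subsection{Inseparable CM points}
At a separable CM point with $z(V)=L$, the vector $v_z$ has algebraic coordinates. No such vector works in the inseparable case.

\begin{proposition}\label{P:insep}
Let $z$ be a CM point with $z(V)=L$. Suppose that there is $v\in V\otimes_K\oK$ such that $z(v)=1$ and $F(z,v)\in\oK$ for all arithmetic forms $F$ of weight zero. Then $L/K$ is separable.
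\end{proposition}
\begin{proof}
Put $z_0=w_0z$. Apply the hypothesis to the forms $\lambda_y^{1-q^i}\cE_i$. It shows that, for each $u\in H_{z_0}(\oK)$, there is $c_u\in\oK$ with $u(v)=c_uz_0(v)$. This is a linear relation over $\oK$. By parts (i) and (ii) of Proposition~\ref{P:group}, it is preserved by the action of every $b\in L^\times$. So
\[
(u\circ b)(v)=c_u\,(z_0\circ b)(v)=b\,u(v).
\]
Thus the line $\CC v$ is stable under $L$, and it has the stable complement $\ker z$. Since $\bV\cong L\otimes_K\CC$, this algebra has $\CC$ as a direct factor. The dimension of each of its local factors is the inseparable degree of $L/K$, which is therefore one.
\end{proof}

\end{document}
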